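\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title{Hot spots on convex solids of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Hot Spots conjecture holds for smooth simply connected planar domains and fails for convex domains of large dimension. We study it for the convex solids of revolution in $\R^d$, $d\geq 3$, whose inward normals all meet the axis within the solid. This class contains all convex hulls of collinear balls and all solids of revolution of constant width, and it involves no assumption of smoothness, equatorial symmetry or length. We prove that every second Neumann eigenfunction of such a solid attains its extrema only on the boundary, so that the Hot Spots constant equals $1$, unless the eigenvalue has multiplicity exactly $d$. In that exceptional case, which a generic stretching along the axis removes, the conclusion holds for an orthonormal basis of the eigenspace.
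\end{abstract}

\noindent\textbf{Keywords:} Hot Spots conjecture, Neumann problem, solid of revolution, reflecting Brownian motion.

\smallskip
\noindent\textbf{AMS MSC 2020:} Primary 35B50, 35P05; Secondary 35B38, 60J65, 52A20.

\section{Introduction}

\subsection{Hot Spots conjecture}

Let $D\subset\R^d$ be a bounded Lipschitz domain with Neumann eigenvalues $0=\mu_1<\mu_2\leq\cdots$. Neumann eigenfunctions are real analytic in $D$ and continuous on $\overline D$; see \cite{Nittka}. Those belonging to $\mu_2$, the \emph{second eigenfunctions}, describe the temperature of an insulated body at large times. Rauch's Hot Spots conjecture \cite{Rauch} predicts that their extrema lie on $\partial D$. We work with the strongest of the versions formulated in \cite{BB}.

\begin{definition}
A function $\varphi\in C(\overline D)$ has the \textbf{strict hot spots property} if
\[
\min_{\partial D}\varphi<\varphi(y)<\max_{\partial D}\varphi\quad\text{for all }y\in D.
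\]
We say that \textbf{HS1} holds for $D$ if every second eigenfunction has this property.
\end{definition}

The failure of the conjecture is measured by the \emph{Hot Spots constant} $\mathfrak C(D)$ of Steinerberger \cite{St} and Mariano, Panzo and Wang \cite{MPW}. This is the supremum of $\sup_D\varphi/\sup_{\partial D}\varphi$ over all second eigenfunctions $\varphi$, so HS1 implies $\mathfrak C(D)=1$. The upper bounds of \cite{St,MPW} have been superseded by de Dios Pont, Hsu and Taylor \cite{DHT}, who found the supremum of $\mathfrak C$ in each dimension. The other problem raised in \cite{MPW} is to identify the domains with $\mathfrak C(D)=1$.

In the plane much is now known. There are counterexamples with holes \cite{BW}. After results for special classes such as \cite{BB,JN,Pascu,AB,JM}, a preprint of OpenAI \cite{OpenAI} proves HS1 for all smooth simply connected domains; see \cite{Ban} for an exposition. That proof is conformal, and its key inequality already fails for a ball when $d\geq3$. Indeed, Atar and Burdzy \cite{AB26} have found a starlike counterexample in $\R^3$, and de Dios Pont \cite{DP} has found convex counterexamples in all large dimensions.

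Positive results for $d\geq 3$ are scarce. They include balls and cylinders \cite{Kawohl}, analogs of lip domains and certain domains with reflection symmetries \cite{KR}, and the lowest odd eigenfunction of certain solids of revolution that are symmetric about their equatorial plane \cite{CLW}.

\subsection{Solids of revolution}\label{sec:solids}

From now on $d\geq 3$. Write $x=(x',z)\in\R^{d-1}\times\R$ and $\rho=|x'|$. A \emph{convex solid of revolution} is a bounded convex domain $D$ that is invariant under the action of $O(d-1)$ on $x'$. The axis $\{\rho=0\}$ meets $\overline D$ in a segment whose ends are the \emph{poles} $S=(0,z_S)$ and $N=(0,z_N)$, with $z_S<z_N$. We denote the meridian section and the meridian by
\[
M:=\{(\rho,z):\rho>0,\ (\rho e_1,z)\in D\},\qquad \Gamma:=\partial M\cap\{\rho>0\},
\]
and we identify axisymmetric functions on $D$ with functions on $M$. At a point of $\Gamma$, a \emph{normal} $\nu=(\nu_\rho,\nu_z)$ is the outward unit normal of any supporting line. It satisfies $\nu_\rho\geq0$. The corresponding tangent, oriented from $S$ to $N$, is $\tau=(-\nu_z,\nu_\rho)$.

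\begin{definition}\label{def:class}
The class $\cR_d$ consists of the convex solids of revolution in $\R^d$ for which every normal line at every point of $\Gamma$ meets the segment $[S,N]$. That is,
\begin{equation}\label{eq:AN}
\nu_\rho>0\quad\text{and}\quad z-\rho\,\frac{\nu_z}{\nu_\rho}\in[z_S,z_N].
\end{equation}
\end{definition}

Condition \eqref{eq:AN} can be rewritten as
\begin{equation}\label{eq:AN2}
\tau\cdot(x-S)\geq 0\geq\tau\cdot(x-N),\qquad x\in\Gamma .
\end{equation}
In other words, the distance to each pole is monotone along the meridian. Edges and conical poles are allowed, and the solid may be prolate or oblate. Lemma \ref{lem:examples} shows that $\cR_d$ contains every convex hull of balls centered on the axis and every solid of revolution of constant width, and that it is closed under Minkowski addition. It also shows that any convex solid of revolution whose poles are not flat enters $\cR_d$ when it is stretched enough.

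Solids of revolution sit next to the known convex counterexamples, since those of \cite{DP} are invariant under $O(d-2)$. They are not covered by the planar theory, because the equation on $M$ carries the weight $\rho^{d-2}$.

The planar analog of \eqref{eq:AN2} goes back to Ba\~nuelos and Burdzy \cite{BB}. They treated long symmetric convex domains that meet each circle centered at an end of the symmetry axis in a connected arc. Antisymmetric eigenfunctions of symmetric convex planar domains were handled by Pascu \cite{Pascu} using conformal maps.

The \textbf{main contributions} of this paper are:
\begin{enumerate}
\item Proving HS1 on $\cR_d$ in every dimension, apart from one exceptional multiplicity; see Theorem \ref{thm:main} and Corollary \ref{cor:generic}.
\item Finding a cone of monotone functions that is preserved by the Neumann heat flow, and which places the axisymmetric hot and cold spots at the poles; see Theorem \ref{thm:axial}.
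\item Giving a counterpart of Pascu's theorem for $d\geq 3$, based on separable comparison functions centered outside the solid; see Theorem \ref{thm:odd}.
\end{enumerate}

Section \ref{sec:results} states the results. Section \ref{sec:prelim} contains the geometric, spectral and probabilistic preliminaries, together with the construction of the comparison functions. The theorems are proved in Section \ref{sec:proofs}.

\section{Main results}\label{sec:results}

\begin{thm}\label{thm:main}
Let $d\geq3$ and $D\in\cR_d$. Then the multiplicity of $\mu_2$ is $1$, $d-1$ or $d$.
\begin{enumerate}
\item[(i)] If the multiplicity is not $d$, then HS1 holds for $D$. In particular, $\mathfrak C(D)=1$.
\item[(ii)] If the multiplicity is $d$, then the eigenspace has an orthonormal basis of functions with the strict hot spots property.
\end{enumerate}
\end{thm}

Two eigenvalues compete to be $\mu_2$. The first, denoted by $\alpha$, is the lowest positive Neumann eigenvalue that has an axisymmetric eigenfunction. The second, denoted by $\beta$, is the lowest one that has an eigenfunction of the form $f(\rho,z)x_1/\rho$. We treat each of them whether or not it equals $\mu_2$.

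For $c\in\R$, let
\[
K_c:=\rho\,\partial_z-(z-c)\,\partial_\rho
\]
be the generator of rotations of the meridian plane about the point $(0,c)$. Define $\cC$ as the cone of axisymmetric functions $v\in C(\overline D)\cap C^1(D)$ such that
\[
K_cv\geq 0\text{ in }M\text{ for all }c\in[z_S,z_N].
\]
Since $K_c$ is affine in $c$, it is enough to check $c=z_S$ and $c=z_N$. Let $P_t$ be the Neumann heat semigroup of $D$.

\begin{thm}\label{thm:axial}
Let $D\in\cR_d$.
\begin{enumerate}
\item[(i)] We have $P_t\cC\subset\cC$ for all $t>0$.
\item[(ii)] The axisymmetric eigenfunctions with eigenvalue $\alpha$ are the multiples of a single function $u\in\cC$. It satisfies $\partial_zu>0$ in $D$, and it attains its maximum at $N$ and its minimum at $S$.
\end{enumerate}
\end{thm}

By Lemma \ref{lem:separation}, the profile $f$ belonging to $\beta$ is unique up to a constant factor and can be taken positive in $M$.

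\begin{thm}\label{thm:odd}
Let $D\in\cR_d$. Then $f$ attains its maximum over $\overline M$ only on $\Gamma$.
\end{thm}

The case (ii) of Theorem \ref{thm:main} occurs exactly when $\alpha=\beta$. The next result shows that this is rare and gives an explicit test that excludes it. Put
\[
D_\lambda:=\{(x',\lambda z):(x',z)\in D\},\qquad \rho_{\max}:=\sup_D\rho .
\]
Let $p$ be the first positive zero of the derivative of $s^{(3-d)/2}J_{(d-1)/2}(s)$. For $d=3$ we have $p\approx1.8412$.

\begin{cor}\label{cor:generic}
Let $D\in\cR_d$.
\begin{enumerate}
\item[(i)] If the variance of $z$ under the uniform distribution on $D$ exceeds $\rho_{\max}^2/p^2$, then $\mu_2$ is simple and HS1 holds for $D$.
\item[(ii)] HS1 holds for $D_\lambda$ for all but finitely many $\lambda\in[1,\infty)$.
\end{enumerate}
\end{cor}

\begin{rem}
These results do not settle the conjecture for all convex solids of revolution, let alone for all convex domains in $\R^3$. Condition \eqref{eq:AN} excludes, for example, flat ends and thin lenses. When $\alpha=\beta$, we do not treat mixtures of $u$ with the eigenfunctions $fx_i/\rho$.
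\end{rem}

\section{Preliminary results}\label{sec:prelim}

Throughout, $k:=d-2$, and $[z_-,z_+]$ is the set of heights at which $\overline M$ reaches $\rho=\rho_{\max}$. On $\Gamma$ we have $\nu_z>0$ when $z>z_+$ and $\nu_z<0$ when $z<z_-$.

\subsection{The class $\cR_d$}

\begin{lem}\label{lem:examples}
Let $D$ be a convex solid of revolution.
\begin{enumerate}
\item[(i)] If $\overline D$ is the convex hull of a compact family of closed balls centered on the axis, possibly of radius zero, then $D\in\cR_d$.
\item[(ii)] If $D$ has constant width, then $D\in\cR_d$.
\item[(iii)] The class $\cR_d$ is closed under Minkowski addition, and under $D\mapsto D_\lambda$ for $\lambda\geq1$.
\item[(iv)] If $\rho|\nu_z|/\nu_\rho$ is bounded on $\Gamma$, then $D_\lambda\in\cR_d$ for all large $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:examples}]
(i) A boundary point with normal $\nu$ is a convex combination of points $o_i+r_i\nu$, where $o_i$ and $r_i$ are centers and radii of balls in the family. So it has the form $o+r\nu$ with $o\in[S,N]$.

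(ii) Let $\ell$ be the width. If $x\in\Gamma$ has normal $\nu$, then $x-\ell\nu$ is a boundary point with normal $-\nu$. Strict convexity gives $\nu_\rho>0$, so $x-\ell\nu$ is not on the same side of the axis as $x$. Hence the chord between the two points meets $[S,N]$.

(iii) A boundary point of a sum with normal $\nu$ is a sum of boundary points with normal $\nu$. For fixed $\nu$, the inequalities \eqref{eq:AN2} are linear in $(x,S,N)$, and they hold trivially at the poles. This proves the first claim. For $D_\lambda$, the height at which a normal line meets the axis, divided by $\lambda$, is
\begin{equation}\label{eq:stretch}
z-\lambda^{-2}\rho\,\nu_z/\nu_\rho
\end{equation}
in terms of the corresponding point and normal of $D$. If $\lambda\geq1$, this lies between $z$ and $z-\rho\nu_z/\nu_\rho$.

(iv) The hypothesis excludes flat ends, so $z_S<z_-\leq z_+<z_N$. Since $z\geq z_-$ where $\nu_z>0$ and $z\leq z_+$ where $\nu_z<0$, the quantity \eqref{eq:stretch} lies in $[z_S,z_N]$ for large $\lambda$.
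\end{proof}

The hypothesis of (iv) holds, for instance, when each pole is either conical or a $C^2$ point of positive curvature.

\subsection{Neumann eigenfunctions on solids of revolution}

Let $\cV$ be the space of $w\in H^1_{\mathrm{loc}}(M)$ with $\int_M(|\nabla w|^2+\rho^{-2}w^2)\rho^k<\infty$. The axis has zero capacity, so $w\in\cV$ if and only if $wx_1/\rho\in H^1(D)$. Put
\[
\mathcal L:=\partial_\rho^2+\partial_z^2+\frac k\rho\,\partial_\rho-\frac k{\rho^2}+\beta,
\qquad
q(v,w):=\int_M\Big(\nabla v\cdot\nabla w+\Big(\frac{k}{\rho^2}-\beta\Big)vw\Big)\rho^k,
\]
and $q(w):=q(w,w)$. Up to a positive constant, $q(w)$ equals $\int_D(|\nabla\hat w|^2-\beta\hat w^2)$ with $\hat w=wx_1/\rho$.

\begin{lem}\label{lem:separation}
Let $D$ be a convex solid of revolution.
\begin{enumerate}
\item[(i)] We have $q\geq0$ on $\cV$, and $q$ vanishes exactly on the multiples of one function $f$. This function is continuous on $\overline M$, positive in $M$ and zero on the axis. It satisfies $\mathcal Lf=0$ and $q(f,\cdot)=0$.
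\item[(ii)] We have $\mu_2=\min(\alpha,\beta)$. The second eigenspace is spanned by the axisymmetric eigenfunctions with eigenvalue $\alpha$, if $\alpha=\mu_2$, together with $fx_1/\rho,\dots,fx_{d-1}/\rho$, if $\beta=\mu_2$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:separation}]
The functions $wx_1/\rho$ form a reducing subspace for the Neumann Laplacian, and $\beta$ is the lowest eigenvalue there. So $q\geq0$, with equality exactly for the profiles of eigenfunctions. If $q(w)=0$, then also $q(|w|)=0$, and the strong maximum principle shows that $w$ has a strict sign in $M$ or vanishes identically. Two such functions cannot be orthogonal, which gives uniqueness. The remaining claims in (i) hold because $fx_1/\rho$ is an eigenfunction and is continuous on $\overline D$.

By symmetry, each eigenspace is spanned by products $w(\rho,z)Y(x'/\rho)$, where $Y$ is a spherical harmonic of some degree $l$ on $\mathbb S^{k}$. If $l\geq2$, the Rayleigh quotient of such a product contains $l(l+k-1)/\rho^2$ in place of $k/\rho^2$, so it exceeds $\beta$. This proves (ii).
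\end{proof}

Let $\phi(\rho)$ be the multiple of $\rho^{(3-d)/2}J_{(d-1)/2}(\sqrt\beta\rho)$ that equals $1$ at $\rho_1:=p/\sqrt\beta$. Then $\mathcal L\phi=0$, that is,
\begin{equation}\label{eq:phi}
(\rho^k\phi')'=\rho^k\big(k\rho^{-2}-\beta\big)\phi .
\end{equation}
Moreover, $\phi(0)=0$, $\phi'>0$ on $[0,\rho_1)$ and $\phi'(\rho_1)=0$. It follows from \eqref{eq:phi} that
\begin{equation}\label{eq:rho1}
k/\rho_1^2<\beta .
\end{equation}

\begin{lem}\label{lem:far}
Let $D$ be a convex solid of revolution. Then $\beta\geq p^2/\rho_{\max}^2$. If $f$ attains its maximum at a point $y\in M$, then $\rho(y)\geq\rho_1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:far}]
The function $\phi x_1/\rho$ is smooth on $\R^d$, so Green's formula gives
\[
q(\phi,w)=\int_\Gamma w\,\phi'\nu_\rho\,\rho^k\,ds,\qquad w\in\cV .
\]
If $\rho_{\max}<\rho_1$, then taking $w=f$ yields $q(\phi,f)>0$, which contradicts $q(f,\cdot)=0$. (The trace of $f$ is positive on $\Gamma$ by the Harnack inequality up to the boundary.) This proves the first claim.

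For the second, let $m=f(y)$ and $w:=\big(f-m\phi(\min(\rho,\rho_1))\big)^+\in\cV$. Since $w=0$ for $\rho\geq\rho_1$, we get $q(w)=q(f,w)-m\,q(\phi,w)\leq0$. Hence $w=cf$ with $c\geq0$. Suppose that $\rho(y)<\rho_1$. Then $w(y)>0$, so $(1-c)f=m\phi$ near $y$. This is impossible, because $\nabla f(y)=0$ while $\phi'(\rho(y))>0$.
\end{proof}

\subsection{Reflecting Brownian motion}

Let $\pi$ be the nearest point projection onto $\overline D$, and let $G_h$ be the heat kernel of $\R^d$ at time $h$. For $v\in C(\overline D)$, define
\[
T_hv:=G_h*(v\circ\pi).
\]
This is the transition operator of the chain $X_{j+1}=\pi(X_j+W_{(j+1)h}-W_{jh})$, where $W$ is Brownian motion with generator $\Delta$. On any bounded convex domain, this projection scheme with $h=t/n$ converges in probability to normally reflecting Brownian motion \cite{Slominski,Pettersson}. The latter process has transition semigroup $P_t$; see \cite{BH1,BH2}. Therefore
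\begin{equation}\label{eq:scheme}
P_tv(x)=\lim_{n\to\infty}T_{t/n}^{\,n}v(x),\qquad v\in C(\overline D),\ x\in\overline D,\ t>0.
\end{equation}

Let $\cC_1$ be the set of functions in $\cC$ that extend to axisymmetric $C^1$ functions on a neighborhood of $\overline D$. The following lemma is the key to Theorem \ref{thm:axial}.

\begin{lem}\label{lem:step}
Let $D\in\cR_d$ and $v\in\cC_1$. Then $\tau\cdot\nabla v\geq0$ on $\Gamma$, and $T_hv\in\cC_1$ for every $h>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:step}]
As a vector field, $K_c(x)$ is $x-(0,c)$ rotated through a right angle, and $\tau$ is $\nu$ rotated in the same way. Hence
\begin{equation}\label{eq:Ktau}
K_c(x)\cdot\tau=\big(x-(0,c)\big)\cdot\nu .
\end{equation}
If $x\in\Gamma$ and $\nu$ is a normal at $x$, then \eqref{eq:AN} gives $\zeta\in[z_S,z_N]$ and $\ell>0$ with $x-(0,\zeta)=\ell\nu$. Thus $K_\zeta(x)=\ell\tau$ and $\ell\,\tau\cdot\nabla v(x)=K_\zeta v(x)\geq0$. This is the first claim.

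Fix $c\in[z_S,z_N]$. The function $w:=v\circ\pi$ is bounded, Lipschitz and axisymmetric. We show that $K_cw\geq0$ almost everywhere in the half-plane $\{\rho>0\}$. This is clear in $M$. It is also clear on the sets that $\pi$ maps to a pole, since $w$ is constant on each of them.

Consider any other point $y\notin\overline M$, and put $x=\pi(y)\in\Gamma$ and $\nu=(y-x)/|y-x|$. In the meridian plane, $\pi$ is the gradient of the convex function $\frac12|y|^2-\frac12\operatorname{dist}(y,\overline M)^2$. So for almost every $y$ its derivative exists and is symmetric and positive semidefinite. The derivative annihilates $\nu$, because $\pi$ is constant along the normal ray. It therefore equals $b\,\tau\otimes\tau$ for some $b\geq0$. By \eqref{eq:Ktau},
\[
K_cw(y)=b\,\big(\tau\cdot\nabla v(x)\big)\,\big(y-(0,c)\big)\cdot\nu .
\]
The last factor is nonnegative since $(0,c)\in\overline D$, and so $K_cw(y)\geq0$.

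Now let $A_c:=x_1\partial_z-(z-c)\partial_{x_1}$. This operator generates rotations of $\R^d$, so it commutes with convolution by $G_h$. On axisymmetric functions it equals $(x_1/\rho)K_c$. Hence $g:=A_cw$ is odd in $x_1$, nonnegative for $x_1>0$, and of at most linear growth. If $\bar y$ denotes the reflection of $y$ in $\{x_1=0\}$, then for $x_1>0$ we obtain
\[
A_cT_hv(x)=\int_{y_1>0}\big(G_h(x-y)-G_h(x-\bar y)\big)g(y)\,dy\geq0 .
\]
Since $T_hv$ is smooth and axisymmetric on $\R^d$, it belongs to $\cC_1$.
\end{proof}

\subsection{Comparison functions}

Miyamoto \cite{Miyamoto} excluded interior critical points on some planar convex domains by comparison with $J_0(\sqrt{\mu_2}\,|x-y|)$. More recently, Deng, Jiang and Yang \cite{DJY} compared planar eigenfunctions with a cosine adapted to a supporting line. Neither function has a direct analog for $\mathcal L$, which is not translation invariant. We use instead polar coordinates centered at the apex of a suitable tangent cone of $D$.

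\begin{lem}\label{lem:comparison}
Let $D\in\cR_d$, and let $y\in M$ satisfy $\rho(y)\geq\rho_1$. Then there are a smooth solution of $\mathcal L\Phi=0$ in $\{\rho>0\}$ and an open set $Q\subset\{\rho>0\}$ containing $y$ with the following properties.
\begin{enumerate}
\item[(a)] $\Phi(y)=1$, $\nabla\Phi(y)=0$, and $\Phi>1$ at points arbitrarily close to $y$.
\item[(b)] $\Phi>0$ in $Q$ and $\Phi=0$ on $\partial Q\cap(M\cup\Gamma)$.
\item[(c)] $\partial_\nu\Phi\leq0$ almost everywhere on $\Gamma\cap Q$.
\item[(d)] Every point of $M\setminus Q$ is joined to $\Gamma$ by an arc that lies in $M\setminus Q$ except for its endpoint.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:comparison}]
Write $y=(\rho_0,z_0)$. By \eqref{eq:rho1} we have $k/\rho_0^2<\beta$.

\medskip\noindent\emph{Case 1: $z_0\in[z_-,z_+]$.} Let $b=(\beta-k/\rho_0^2)^{1/2}$, and let $P$ solve
\[
(\rho^kP')'=k\rho^k(\rho^{-2}-\rho_0^{-2})P,\qquad P(\rho_0)=1,\quad P'(\rho_0)=0 .
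\]
Let $\rho_+\leq\infty$ be the first zero of $P$ after $\rho_0$. Integrating from $\rho_0$ in both directions shows that $P'<0$ on $(0,\rho_+)\setminus\{\rho_0\}$. Take
\[
\Phi=P(\rho)\cos\big(b(z-z_0)\big),\qquad Q=\{0<\rho<\rho_+,\ b|z-z_0|<\pi/2\}.
\]
Properties (a) and (b) are clear, and horizontal segments give (d). Property (c) holds because $\nu_\rho\geq0$ and $(z-z_0)\nu_z\geq0$ on $\Gamma$.

\medskip\noindent\emph{Case 2: $z_0\notin[z_-,z_+]$.} Reflecting in $z$ if necessary, we assume that $z_0>z_+$. The construction has three parts.

\smallskip\noindent\emph{The center.} The upper part of $\partial M$ is the graph of a concave nonincreasing function $g$ on $[0,\rho_{\max}]$. Consider the pairs $(t,\sigma)$, where $t=(\rho,g(\rho))$ and $-\sigma\leq0$ is the slope of a supporting line at $t$. These pairs form a continuous curve. It starts at $(N,0)$, and at its other end $\sigma\to\infty$ and $t\to(\rho_{\max},z_+)$. The supporting line meets the axis at $o=(0,c)$, where $c=g(\rho)+\sigma\rho\geq z_N$, and $c$ is nondecreasing along the curve.

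The quantity $|t-o|-|y-o|$ starts at $-|y-N|<0$ and tends to $z_0-z_+>0$. We fix a pair for which it vanishes, and put $r_0:=|y-o|=|t-o|$.

Introduce polar coordinates by $\rho=r\sin\vartheta$ and $c-z=r\cos\vartheta$, with unit vectors $e_r$ and $e_\vartheta$. Since \eqref{eq:AN} excludes a flat top, $0<\vartheta<\pi/2$ on $M\cup\Gamma$. We claim that almost everywhere on $\Gamma$,
\begin{equation}\label{eq:signs}
\nu\cdot e_\vartheta\geq0\qquad\text{and}\qquad (r-r_0)\,\nu\cdot e_r\geq0 .
\end{equation}
Indeed, \eqref{eq:AN2} gives
\[
r\,\nu\cdot e_\vartheta=-\tau\cdot(x-o)=-\tau\cdot(x-N)+(c-z_N)\nu_\rho\geq0 .
\]
This proves the first inequality. It also shows that $r$ is nondecreasing along $\Gamma$ from $N$ to $S$, so that $r\leq r_0$ before $t$ and $r\geq r_0$ after $t$.

Where $\nu_z>0$, we have $(x-o)\cdot\nu=\nu_z(c_x-c)$, where $c_x$ is the height at which the tangent line at $x$ meets the axis. This is nonpositive before $t$ and nonnegative after $t$. The points with $\nu_z\leq0$ come after $t$, and there $(x-o)\cdot\nu=\rho\nu_\rho+(z-c)\nu_z\geq0$. This proves \eqref{eq:signs}.

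\smallskip\noindent\emph{The angular factor.} Let $y$ have angle $\vartheta_0$, and put $s=\sin\vartheta_0$. Let $P$ be the solution on $(0,\pi)$ of
\[
(\sin^k\!\vartheta\,P')'=k\sin^k\!\vartheta\,\big(\sin^{-2}\!\vartheta-s^{-2}\big)P,\qquad P(\vartheta_0)=1,\quad P'(\vartheta_0)=0 .
\]
Let $\vartheta_+$ be the first zero of $P$ in $(\vartheta_0,\pi/2]$, or $\pi/2$ if there is none. As in Case 1, $P'<0$ on $(0,\vartheta_+)\setminus\{\vartheta_0\}$. Thus $P$ is decreasing, with a horizontal inflection at $\vartheta_0$.

\smallskip\noindent\emph{The radial factor.} Let $F$ be the solution on $(0,\infty)$ of
\begin{equation}\label{eq:radial}
(r^{k+1}F')'=r^{k+1}\Big(\frac{k}{s^2r^2}-\beta\Big)F,\qquad F(r_0)=1,\quad F'(r_0)=0 .
\end{equation}
Since $sr_0=\rho_0$, the coefficient in parentheses is negative for $r\geq r_0$. So $F'<0$ on $(r_0,r_+)$, where $r_+\leq\infty$ is the first zero of $F$ after $r_0$.

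We next show that $F$ has a zero in $(0,r_0)$. Suppose not. Then for every Lipschitz function $\eta$ that vanishes near $0$, integration by parts gives
\[
\mathcal E(\eta):=\int_0^{r_0}\Big(\eta'^2+\Big(\frac{k}{s^2r^2}-\beta\Big)\eta^2\Big)r^{k+1}dr=\int_0^{r_0}F^2\big((\eta/F)'\big)^2r^{k+1}dr\geq0 .
\]
Approximating by $(\eta-\epsilon)^+$, we get the same inequality for $\eta(r)=\phi(\min(sr,\rho_1))$. On the other hand, substitute $\rho=sr$ and use $s\leq1$, $\rho_0\geq\rho_1$ and \eqref{eq:rho1}. This yields
\[
s^{k+2}\mathcal E(\eta)\leq\int_0^{\rho_1}\Big(\phi'^2+\Big(\frac k{\rho^2}-\beta\Big)\phi^2\Big)\rho^{k+1}d\rho=-\int_0^{\rho_1}\phi\,\phi'\rho^k\,d\rho<0,
\]
where the equality comes from multiplying \eqref{eq:phi} by $\rho\phi$ and integrating. This is a contradiction.

Let $r_->0$ be the largest zero of $F$ in $(0,r_0)$. By \eqref{eq:radial}, the derivative of $r^{k+1}F'$ changes sign at most once on $(r_-,r_0)$, and only from positive to negative. Since $F'(r_-)>0$ and $F'(r_0)=0$, it follows that $F'>0$ on $[r_-,r_0)$.

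Finally, take
\[
\Phi=F(r)P(\vartheta),\qquad Q=\{r_-<r<r_+,\ 0<\vartheta<\vartheta_+\}.
\]
In polar coordinates,
\[
\mathcal L=\partial_r^2+\frac{k+1}r\,\partial_r+\frac1{r^2}\Big(\partial_\vartheta^2+k\cot\vartheta\,\partial_\vartheta-\frac k{\sin^2\vartheta}\Big)+\beta,
\]
so $\mathcal L\Phi=0$. Properties (a) and (b) are clear. Property (d) follows by increasing $\vartheta$ with $r$ fixed. On $\Gamma\cap Q$ we have
\[
\partial_\nu\Phi=F'P\,\nu\cdot e_r+r^{-1}FP'\,\nu\cdot e_\vartheta .
\]
Here $F'$ has the sign of $r_0-r$ and $P'\leq0$, so both terms are nonpositive by \eqref{eq:signs}. This proves (c).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:axial}}

\begin{proof}[Proof of Theorem \ref{thm:axial}]
(i) Let $v\in\cC_1$. By Lemma \ref{lem:step} and \eqref{eq:scheme}, $P_tv$ is a bounded pointwise limit of functions in $\cC_1$. The inequalities $K_c(\cdot)\geq0$ pass to the limit in the sense of distributions. Since $P_tv$ is smooth in $D$ and continuous on $\overline D$, it belongs to $\cC$.

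For a general $v\in\cC$, let $o=(0,c_0)$ be the midpoint of $[S,N]$, and put $v_\delta(x)=v(o+\delta(x-o))$ for $0<\delta<1$. Then
\[
K_cv_\delta(x)=(K_{c'}v)(o+\delta(x-o)),\qquad c'=c_0+\delta(c-c_0),
\]
so $v_\delta\in\cC_1$. Moreover, $v_\delta\to v$ uniformly as $\delta\to1$, and hence $P_tv\in\cC$. By Lemma \ref{lem:step}, this approximation also shows that every $v\in\cC$ is nondecreasing along $\Gamma$ from $S$ to $N$.

\medskip
(ii) Let $E$ be the space of axisymmetric eigenfunctions with eigenvalue $\alpha$, and let $\Pi$ be the orthogonal projection onto $E$. The set $\cC_E:=\cC\cap E$ is a closed convex cone. If $v\in\cC$ has mean $\bar v$, then $e^{\alpha t}(P_tv-\bar v)\to\Pi v$ in $L^2(D)$ as $t\to\infty$. So (i) gives
\begin{equation}\label{eq:Pi}
\Pi\,\cC\subset\cC_E .
\end{equation}

Call $v\in\cC$ \emph{strict} if $K_{z_S}v>0$ and $K_{z_N}v>0$ throughout $M$. If $v$ is strict and $\chi\in C_c^\infty(M)$, then $v\pm\epsilon\chi\in\cC$ for small $\epsilon>0$. The functions $\Pi\chi$ span $E$, since only $0$ is orthogonal to all such $\chi$. By \eqref{eq:Pi} and convexity, $\Pi v$ is therefore an interior point of $\cC_E$ in $E$. The coordinate $z$ is strict because $K_cz=\rho$. In particular, $\cC_E\neq\{0\}$.

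Let $v\in\cC_E$ be nonzero. Choosing $c=z$ at each point gives $\partial_zv\geq0$. If $\partial_zv$ vanished identically, then the choices $c=z_S$ and $c=z_N$ would give $\partial_\rho v\equiv0$, and so $v=0$. Since $\partial_zv$ solves the Helmholtz equation, the strong maximum principle yields
\begin{equation}\label{eq:vz}
\partial_zv>0\quad\text{in }D .
\end{equation}

We claim that $v$ is strict. The function $A_{z_S}v=(x_1/\rho)K_{z_S}v$ is a nonnegative solution of the Helmholtz equation in $D\cap\{x_1>0\}$. So either $K_{z_S}v>0$ in $M$ or $K_{z_S}v\equiv0$.

Suppose the latter holds. Near an interior point of the axis we then have $v=V(r)$ with $r=|x-S|$, where $V$ solves the radial Helmholtz equation. This solution extends to $(0,\infty)$, and $v=V(r)$ in all of $D$ by analyticity. Put $L=z_N-z_S$. Applying \eqref{eq:vz} on the axis gives $V'>0$ on $(0,L)$. The Neumann condition then forces $(x-S)\cdot\nu=0$ almost everywhere on $\Gamma\cap\{r<L\}$. Hence $\Gamma$ begins at $S$ with a straight segment of length $L$. At the far end $x$ of this segment we have $\rho>0$, so $z-z_S<L$, and we may take $\tau=(x-S)/L$. This gives
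\[
\tau\cdot(x-N)=L-(z-z_S)>0,
\]
contrary to \eqref{eq:AN2}. Thus $K_{z_S}v>0$ in $M$. The argument for $K_{z_N}v$ is symmetric, and the claim follows.

Consequently every nonzero element of $\cC_E$ is an interior point, so $\cC_E\setminus\{0\}$ is nonempty, open and closed in $E\setminus\{0\}$. By \eqref{eq:vz} it is not all of $E\setminus\{0\}$. Hence $E\setminus\{0\}$ is disconnected, which means that $\dim E=1$.

Let $u\in\cC_E$ be nonzero. By \eqref{eq:vz} it has no extremum in $D$, and it is nondecreasing along $\Gamma$. So its maximum is attained at $N$ and its minimum at $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:odd}}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Since $f$ vanishes on the axis, it is enough to exclude a maximum at a point $y\in M$. Suppose there is one, and normalize so that $f(y)=1$. By Lemma \ref{lem:far} we have $\rho(y)\geq\rho_1$. Let $\Phi$ and $Q$ be given by Lemma \ref{lem:comparison}, and set
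\[
\psi:=\Phi\one_Q-f .
\]
By (b), $\psi$ is continuous on $M\cup\Gamma$. Below, the sets $\{\psi>0\}$ and $\{\psi<0\}$ are taken in $M$.

\medskip\noindent\emph{Step 1: the closure of each component $W$ of $\{\psi>0\}$ meets the axis.}
Suppose not. We have $W\subset Q$, and $w:=\psi\one_W$ is a nonzero element of $\cV$ supported away from the axis. Its trace on $\Gamma$ is nonnegative and vanishes outside $Q$. Green's formula and (c) give
\[
q(w)=q(\Phi,w)-q(f,w)=\int_{\Gamma\cap Q}w\,\partial_\nu\Phi\,\rho^k\,ds\leq0 .
\]
By Lemma \ref{lem:separation}, $w$ is a nonzero multiple of $f$. This contradicts $w(y)=0$.

\medskip\noindent\emph{Step 2: each component $W$ of $\{\psi<0\}$ contains an arc that ends on $\Gamma$.}
Suppose not. Since $\psi=-f<0$ on $M\setminus Q$, property (d) shows that $W\subset Q$.

We also have $\psi=0$ on $\partial W\cap\Gamma$. Indeed, if $\psi(x)<0$ at such a point, then for a small disk $B$ about $x$, the convex set $B\cap M$ lies in $W$ and contains a segment ending at $x$.

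Put $w:=-\psi\one_W$. Then $0\leq w\leq f$, so $w$ is continuous on $\overline M$ and vanishes on all of $\partial M$. For $\epsilon>0$, the function $w_\epsilon:=(w-\epsilon)^+$ has compact support in $W$, where $\mathcal Lw=0$. Testing this equation with $w_\epsilon$ gives
\[
\int_M\Big(|\nabla w_\epsilon|^2+\frac k{\rho^2}w_\epsilon^2\Big)\rho^k\leq\beta\int_M w\,w_\epsilon\,\rho^k\leq\beta\int_Mw^2\rho^k .
\]
Letting $\epsilon\to0$, we find that $w\in\cV$ and $q(w)\leq0$. Again $w$ is a nonzero multiple of $f$, which contradicts $w(y)=0$.

\medskip\noindent\emph{Step 3: a separation argument.}
Near $y$ the function $\psi$ is real analytic and solves $\mathcal L\psi=0$. By (a) and $f\leq1$, it does not vanish identically there, while $\psi(y)=0$ and $\nabla\psi(y)=0$. The lowest order term in its Taylor series at $y$ is therefore a harmonic polynomial of degree at least $2$. Hence there are four short segments issuing from $y$ on which, in cyclic order, $\psi$ is negative, positive, negative and positive.

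If the two negative segments lie in the same component of $\{\psi<0\}$, join them within that component. This gives a Jordan curve in $M$ passing through $y$. If they lie in different components, use Step 2 to continue each of them to $\Gamma$. The two resulting arcs, together with the possibly degenerate part of $\Gamma$ between their endpoints, again form a Jordan curve.

In both cases we may assume that the curve coincides with the two negative segments near $y$. The region it encloses lies in $M$ and has closure disjoint from the axis, and $\psi\leq0$ on the part of the curve in $M$. One of the two positive segments starts inside this region. The component of $\{\psi>0\}$ containing that segment cannot cross the curve, so its closure is disjoint from the axis. This contradicts Step 1.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:generic}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
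By Lemma \ref{lem:separation} and Theorem \ref{thm:axial}, the second eigenspace is
\begin{itemize}
\item $\R u$ if $\alpha<\beta$;
\item $\{f\,(\omega\cdot x')/\rho:\omega\in\R^{d-1}\}$ if $\beta<\alpha$;
\item the orthogonal sum of these two spaces if $\alpha=\beta$.
\end{itemize}
The dimensions are $1$, $d-1$ and $d$, respectively.

The function $u$ has the strict hot spots property because $\partial_zu>0$. Now let $\varphi=f\,(\omega\cdot x')/\rho$ with $|\omega|=1$. By Theorem \ref{thm:odd}, we have $|\varphi|\leq f<\max_{\overline M}f$ in $D$, while $\varphi$ takes both of the values $\pm\max_{\overline M}f$ on $\partial D$. So $\varphi$ has the strict hot spots property as well. This proves (i). For (ii), normalize the orthogonal functions $u,fx_1/\rho,\dots,fx_{d-1}/\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
(i) Using $z$ minus its mean as a test function gives $\alpha\leq1/\operatorname{Var}(z)$. Lemma \ref{lem:far} gives $\beta\geq p^2/\rho_{\max}^2$. Hence $\alpha<\beta$, and Theorem \ref{thm:main} applies with multiplicity $1$.

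(ii) By Lemma \ref{lem:examples}, $D_\lambda\in\cR_d$ for all $\lambda\geq1$. After a change of variables, the Neumann problem on $D_\lambda$ is given by the form
\[
\int_D\big(|\nabla_{x'}v|^2+\lambda^{-2}|\partial_zv|^2\big)
\]
on the fixed space $H^1(D)$. By Theorem \ref{thm:axial} and Lemma \ref{lem:separation}, the eigenvalues $\alpha(\lambda)$ and $\beta(\lambda)$ are simple within their symmetry classes for every $\lambda\geq1$. They are therefore real analytic on $[1,\infty)$; see \cite[Chapter VII]{Kato}. The proof of (i) shows that $\alpha(\lambda)<\beta(\lambda)$ for all large $\lambda$. So $\alpha(\lambda)=\beta(\lambda)$ for only finitely many $\lambda\geq1$, and Theorem \ref{thm:main} gives HS1 for all the others.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} R. Atar and K. Burdzy. On Neumann eigenfunctions in lip domains. \emph{J. Amer. Math. Soc.} 17 (2004), 243--265.

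\bibitem{AB26} R. Atar and K. Burdzy. A starlike 3-dimensional counterexample to the hot spots conjecture. arXiv:2610.19908.

\bibitem{Ban} R. Ba\~nuelos. An exposition of OpenAI's planar hot spots theorem. arXiv:2611.41068.

\bibitem{BB} R. Ba\~nuelos and K. Burdzy. On the ``hot spots'' conjecture of J. Rauch. \emph{J. Funct. Anal.} 164 (1999), 1--33.

\bibitem{BH1} R. F. Bass and P. Hsu. The semimartingale structure of reflecting Brownian motion. \emph{Proc. Amer. Math. Soc.} 108 (1990), 1007--1010.

\bibitem{BH2} R. F. Bass and P. Hsu. Some potential theory for reflecting Brownian motion in H\"older and Lipschitz domains. \emph{Ann. Probab.} 19 (1991), 486--508.

\bibitem{BW} K. Burdzy and W. Werner. A counterexample to the ``hot spots'' conjecture. \emph{Ann. of Math.} 149 (1999), 309--317.

\bibitem{CLW} H. Chen, Y. Li and L. Wang. Monotone properties of the eigenfunction of Neumann problems. \emph{J. Math. Pures Appl.} 130 (2019), 112--129.

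\bibitem{DP} J. de Dios Pont. Convex sets can have interior hot spots. arXiv:2412.06344.

\bibitem{DHT} J. de Dios Pont, A. W. Hsu and M. A. Taylor. Sharp bounds on the failure of the hot spots conjecture. arXiv:2508.16321.

\bibitem{DJY} H. Deng, X. Jiang and X. Yang. Near-boundary rigidity and strict maximum modulus for Neumann eigenfunctions on convex planar domains. arXiv:2610.18546.

\bibitem{JN} D. Jerison and N. Nadirashvili. The ``hot spots'' conjecture for domains with two axes of symmetry. \emph{J. Amer. Math. Soc.} 13 (2000), 741--772.

\bibitem{JM} C. Judge and S. Mondal. Euclidean triangles have no hot spots. \emph{Ann. of Math.} 191 (2020), 167--211. Erratum, 195 (2022), 337--362.

\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

\bibitem{Kawohl} B. Kawohl. \emph{Rearrangements and Convexity of Level Sets in PDE}. Lecture Notes in Math. 1150, Springer, 1985.

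\bibitem{KR} J. B. Kennedy and J. Rohleder. On the hot spots conjecture in higher dimensions. arXiv:2410.00816.

\bibitem{MPW} P. Mariano, H. Panzo and J. Wang. Improved upper bounds for the Hot Spots constant of Lipschitz domains. arXiv:2110.03672.

\bibitem{Miyamoto} Y. Miyamoto. The ``hot spots'' conjecture for a certain class of planar convex domains. \emph{J. Math. Phys.} 50 (2009), 103530.

\bibitem{Nittka} R. Nittka. Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains. \emph{J. Differential Equations} 251 (2011), 860--880.

\bibitem{OpenAI} OpenAI. Strict hot spots and absence of interior critical points on smooth simply connected planar domains. Preprint, September 24, 2026.

\bibitem{Pascu} M. N. Pascu. Scaling coupling of reflecting Brownian motions and the hot spots problem. \emph{Trans. Amer. Math. Soc.} 354 (2002), 4681--4702.

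\bibitem{Pettersson} R. Pettersson. Approximations for stochastic differential equations with reflecting convex boundaries. \emph{Stochastic Process. Appl.} 59 (1995), 295--308.

\bibitem{Rauch} J. Rauch. Five problems: an introduction to the qualitative theory of partial differential equations. Lecture Notes in Math. 446, Springer, 1975, 355--369.

\bibitem{Slominski} L. S\l omi\'nski. On approximation of solutions of multidimensional SDE's with reflecting boundary conditions. \emph{Stochastic Process. Appl.} 50 (1994), 197--219.

\bibitem{St} S. Steinerberger. An upper bound on the Hot Spots constant. arXiv:2106.03677.

\end{thebibliography}

\end{document}
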